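# The Degrees of Freedom of Many-User MIMO Interference Networks with Delayed and Evolving Current CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user MIMO interference channel (IC) in which the transmitters have delayed channel state information (CSIT) and a prediction of the current channel. The antenna numbers are arbitrary, and the prediction quality $\alpha_k(t)$ may depend on both the receiver and the time. We give an explicit degrees of freedom (DoF) region that is achievable for every $K$. For bounded antenna numbers, we show that no code exceeds it by more than $O(K/\log K)$ in total. This determines the DoF per user of large networks for every periodic quality pattern. For $M\times N$ users and any $K>2(M+N)/\gcd(M,N)$, we also obtain an exact result: the perfect-CSIT sum DoF $KMN/(M+N)$ is achievable if and only if the time average of $\min_k\alpha_k(t)$ is at least $M/(M+N)$. The relative timing of the users' feedback therefore has a first-order effect. In a large single-antenna network with current CSIT half of the time, each user gets $1/2$ DoF if the feedback is synchronized and $1/3$ if it is staggered.

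## I. Introduction

With perfect CSIT, interference alignment gives the $K$-user single-antenna IC a sum DoF of $K/2$ [2]. With $M$ antennas per transmitter and $N$ per receiver, the value is $KMN/(M+N)$ once $K\ge (M+N)/\gcd(M,N)$ [3]. These results require accurate and instantaneous knowledge of all the cross links. A central question is how much of this linear growth survives when feedback is late and prediction is imperfect.

Maddah-Ali and Tse showed that completely outdated CSIT increases the DoF of the broadcast channel (BC) [4]. Gains for distributed transmitters followed in [5]–[7]. In a temporally correlated channel, old samples also give a prediction of the present one, with an error variance modeled as $P^{-\alpha}$ at power $P$. Under this mixed CSIT, the two-user MISO BC was solved in [8], [9], and the sum DoF of the $K$-user MISO BC was found in [10], [11]. Yi, Yang, Gesbert and Kobayashi [1] determined the DoF regions of the two-user MIMO BC and IC for all antenna numbers and all constant qualities. They left time-varying qualities as an open problem. For the two-user MISO BC, only the time averages of the qualities matter [12], [13].

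Much less is known about the IC with many users. The closest work is by Lejosne, Slock and Yuan-Wu [14]. They consider single-antenna block fading in which all links become perfectly known after a common delay. Using ergodic alignment [15], they show that $K/2$ DoF survive a delay of half a block, and that no longer delay works for all $K$. MIMO versions of ergodic alignment appear in [16].

The general problem has two further difficulties. First, a prediction of quality $\alpha$ can align only the top $\alpha$ fraction of the signal levels. Its error spills onto all the lower levels, and the spill involves signals from every transmitter. Second, the known outer bounds, which come from perfect CSIT or from transmitter cooperation, can be loose by a constant number of DoF per user, as we will see.

We address the first difficulty with a block-Markov scheme that aligns interference twice. Delayed CSIT turns a past channel, including its prediction error, into a system of sums with unit coefficients. These sums can be reduced modulo an integer, so a coarse prediction suffices to recompute them over the air. For the second difficulty, we extract from an arbitrary code a single function of time that limits almost all users at once. The results are as follows.

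- We determine the DoF region of the $K$-user MIMO IC up to a total gap of $O(K/\log K)$, for arbitrary bounded antenna numbers and arbitrary periodic qualities. For a common constant quality $\alpha$, the DoF per user tends to $\min\{\alpha N,\,MN/(M+N)\}$.
- For networks of finite size, we give a necessary and sufficient condition on the quality pattern for attaining the perfect-CSIT sum DoF.
- We show that the average qualities do not determine even the first-order DoF. Dependence on the joint CSIT pattern was observed for a three-user BC in [17]. In the IC it can cost a constant fraction of every user's rate.

Section II describes the model and Section III states the results. Section IV illustrates the scheme, and Section V gives it in general. Section VI proves the converses, and Section VII concludes.

**Notation.** We write $(x)^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. The time average of $f(t)$, over a period or over a codeword, is $\langle f\rangle$. For a set $A$ of users, $W_A$ and $y_A$ collect their messages and outputs, and $M_A$ and $N_A$ are their total antenna numbers. The Gaussian integers are $\mathbb Z[\mathrm i]$, and $\|\cdot\|$ is the Euclidean or spectral norm. The symbol $\log$ denotes the base-2 logarithm.

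## II. System Model

### A. $K$-user MIMO Interference Channel

Transmitter $k$ has $M_k$ antennas and Receiver $k$ has $N_k$ antennas. Let $M_\Sigma$ and $N_\Sigma$ be the totals, and let $\mu=\max_k\max\{M_k,N_k\}$. The outputs are

$$y_k(t)=\sum_{i=1}^K H_{ki}(t)x_i(t)+z_k(t)=H_k(t)x(t)+z_k(t),$$

with $\mathbb E\|x_i(t)\|^2\le P$ for all $i$ and $t$. The noise entries are i.i.d. $\mathcal{CN}(0,1)$. The messages $W_1,\dots,W_K$ are uniform. The messages, the noises and the channel process are mutually independent. We write $H(t)$ for the full $N_\Sigma\times M_\Sigma$ matrix.

### B. Assumptions and Definitions

The quality exponents $\alpha_k(t)\in[0,1]$ are known to all nodes and are periodic in $t$, with an arbitrary period $\tau$.

**Assumption 1 (delayed and evolving current CSIT).** We have $H_k(t)=\hat H_k(t)+\tilde H_k(t)$. The entries of $\tilde H_k(t)$ are $\mathcal{CN}(0,P^{-\alpha_k(t)})$ and those of $\hat H_k(t)$ are $\mathcal{CN}(0,1-P^{-\alpha_k(t)})$. At a given time, all these entries are independent. The error $\tilde H(t)$ is independent of $(H^{t-1},\hat H^t)$. The input $x_i(t)$ is a function of $(W_i,H^{t-1},\hat H^t)$. For a code of length $n$, Receiver $k$ decodes from $y_k^n$ and $\mathcal S=(H^n,\hat H^n)$.

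**Assumption 2 (ergodicity).** For each $P$ and each $u\in\{1,\dots,\tau\}$, the process $(\hat H(u+j\tau),\tilde H(u+j\tau))_{j\ge0}$ is stationary and ergodic.

This is the CSIT model of [1] with $K$ users and time-varying exponents. The prediction may depend on the past channels, so the channel need not be independent over time. The value $\alpha_k(t)=0$ means that only delayed CSIT is available. The proofs also apply if $\alpha_k(t)=1$ is taken to mean $\tilde H_k(t)=0$.

**Definition 1 (DoF region).** The region $\mathcal D$ consists of all $d\in\mathbb R_+^K$ for which there are rate tuples $R(P)$, achievable with vanishing error probability, such that $\liminf_{P\to\infty}R_k(P)/\log P\ge d_k$ for all $k$.

A diagonal argument shows that $\mathcal D$ is closed. The sum DoF is $d_\Sigma=\max_{d\in\mathcal D}\sum_k d_k$.

## III. Main Results

For a $\tau$-periodic function $\phi$ with values in $[0,1]$, define

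$$r_k(\phi)=\min\big\{N_k\langle\alpha_k\wedge\phi\rangle,\ M_k\langle1-\phi\rangle\big\}. \tag{1}$$

Let $\mathcal R$ be the set of $d\in\mathbb R_+^K$ such that, for some $\phi$, we have $d_k\le r_k(\phi)$ for all $k$. Each $r_k$ is concave and piecewise linear, so $\mathcal R$ is a polytope.

**Theorem 1.** *For all antenna numbers and all quality patterns, the following hold.*

*(a) $\mathcal R\subseteq\mathcal D$.*

*(b) For $K\ge2$ and every $d\in\mathcal D$, there is a $\phi$ such that*

$$\sum_{k=1}^K\big(d_k-r_k(\phi)\big)^+\le(1+\epsilon_K)\frac{N_\Sigma}{\ln K}. \tag{2}$$

*Here $\epsilon_K$ depends only on $K$ and $\mu$, and $\epsilon_K\to0$ as $K\to\infty$ for fixed $\mu$.*

*Proof.* Part (a) is proved in Section V and part (b) in Section VI-B. ∎

**Remark 1.** The value $\phi(t)$ is the fraction of signal levels used at time $t$ to resolve old interference. Receiver $k$ benefits from these levels only down to depth $\alpha_k(t)$. The remaining fraction $1-\phi(t)$ carries new data. The gap in (2) does not depend on $\tau$ or on the pattern. If the qualities are constant in time, as in [1], concavity shows that a constant $\phi$ suffices.

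**Theorem 2.** *Let $M_k=M$ and $N_k=N$ for all $k$, and let $K>2(M+N)/\gcd(M,N)$. Then $d_\Sigma\le KMN/(M+N)$, with equality if and only if*

$$\Big\langle\min_{1\le k\le K}\alpha_k\Big\rangle\ge\frac{M}{M+N}. \tag{3}$$

*Proof.* If (3) holds, take $\phi(t)=c\min_k\alpha_k(t)$, with $c\le1$ chosen so that $\langle\phi\rangle=M/(M+N)$. Then $r_k(\phi)=MN/(M+N)$ for all $k$, and Theorem 1(a) applies. The converse is in Section VI-C. ∎

**Remark 2.** The perfect-CSIT value is symmetric in $M$ and $N$, but the quality needed to attain it is not. A $1\times N$ network needs a constant quality of only $1/(N+1)$, while its reciprocal needs $N/(N+1)$.

**Corollary 1.** *Consider $M\times N$ users with $\langle\alpha_k\rangle=\alpha$ for all $k$, and let $K\to\infty$.*

*(i) (Synchronized feedback.) If all users have the same pattern, then*

$$\frac{d_\Sigma}{K}\to\min\Big\{\alpha N,\frac{MN}{M+N}\Big\}.$$

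*(ii) (Staggered feedback.) If $\alpha_k(t)\in\{0,1\}$ and exactly $\alpha K$ users have $\alpha_k(t)=1$ at each time, then*

$$\frac{d_\Sigma}{K}\to\frac{\alpha MN}{M+\alpha N}.$$

*Proof.* By Theorem 1, it suffices to maximize $\frac1K\sum_k r_k(\phi)$. In case (i), this is at most $\min\{\alpha N,N\langle\phi\rangle,M(1-\langle\phi\rangle)\}$, and a multiple of the common pattern attains the maximum of that bound. In case (ii), it is at most $\min\{\alpha N\langle\phi\rangle,M(1-\langle\phi\rangle)\}$, and the constant $\phi=M/(M+\alpha N)$ attains the maximum. ∎

## IV. Achievability: Toy Examples

This section is informal, and the proofs do not depend on it. All nodes have one antenna.

### A. Ergodic Alignment Revisited

Suppose that the current channel is perfectly known in half of the slots. In the other slots the transmitters send new symbols $x$, and the receivers observe $Hx$. Later, the transmitters wait for a known channel of the form $H-E$ with $E$ diagonal, and repeat $x$. The difference of the two outputs is $Ex$, which is free of interference. Each user gets $1/2$ DoF. This is the mechanism of [14], [15].

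### B. Constant Quality

Now let $\alpha_k(t)=1/2$ at all times. We would like to use the upper half of the signal levels for repetitions and the lower half for new data. However, the prediction error mixes the upper signals into the lower levels, and the channel is never known accurately enough to repeat that mixture.

Instead, Receiver $r$ weights its past outputs by the inverse of a monomial in the channel gains, with exponent array $s$. Multiplication by the gain $h_{ra}$ then only shifts $s$ by a unit array $e_{ra}$. The result has the form $\sum_a\xi_a[s-e_{ra}]$, where Transmitter $a$ can compute $\xi_a$ from delayed CSIT.

This sum has unit coefficients, so it can be reduced modulo $q\approx P^{1/4}$. The residues fit in the upper half of a later slot, where the prediction is accurate enough to add them over the air. If the monomials are formed from $H-E$ instead of $H$, comparing the two sums isolates $Ex$ modulo $q$. Each user again gets $1/2$ DoF.

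### C. Staggered Feedback

Split the users into two equal groups. One has perfect current CSIT in odd slots, and the other in even slots. Every transmitter interferes with both groups, so it must forward residues in both kinds of slots. If it spends a fraction $\phi$ of its levels on them, each receiver resolves $\phi/2$ DoF and each transmitter can introduce $1-\phi$ DoF. The balance is $\phi=2/3$, which gives $1/3$ DoF per user. Corollary 1 shows that this is optimal for large $K$.

## V. Achievability: the General Formulation

The scheme has four components:

- *layered block-Markov encoding*, in which, as in [1], each block carries new data underneath a description of the previous block;
- *retrospective quantization* of the past inputs, using delayed CSIT;
- *aligned forwarding* of the quantized values, using the monomial precoders of [2] in the manner of computation alignment [18];
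- *forward decoding*, in which each block is decoded with the help of the next one.

Fix $\phi$ and integers $\nu,p,B\ge2$. Put

$$Q=P^{1/(2\nu)},\qquad \rho=\log P,\qquad \kappa=\log\log P,\qquad q=\lfloor Q/\rho^3\rfloor .$$

Throughout, $P$ is large. The symbol $O^*$ denotes a quantity of modulus at most $c\kappa^c$, where $c$ depends only on the fixed parameters. In particular, $O^*=o(\rho)$.

Number the transmit antennas $a=1,\dots,M_\Sigma$ and the receive antennas $r=1,\dots,N_\Sigma$. For an integer array $s=(s_{ra})$ and a matrix $G=(g_{ra})$, let $G^s=\prod_{r,a}g_{ra}^{s_{ra}}$. Let $e_{ra}$ be the unit arrays, and define

$$\mathcal V^-=\{1,\dots,p-1\}^{N_\Sigma\times M_\Sigma},\quad \mathcal V=\{0,\dots,p-1\}^{N_\Sigma\times M_\Sigma},\quad \mathcal V^+=\{0,\dots,p\}^{N_\Sigma\times M_\Sigma}.$$

Write $T^\pm=|\mathcal V^\pm|$. Then $T^-/T^+\to1$ as $p\to\infty$.

The construction uses shared randomness that is independent of everything else. Fixing a good realization at the end gives a deterministic code.

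### Layered block-Markov encoding

Antenna $a$ sends

$$x_a(t)=\sum_{\lambda=0}^{\nu-1}Q^\lambda c_{a,\lambda}(t),\qquad |c_{a,\lambda}(t)|\le Q/\rho. \tag{4}$$

Thus $|x_a(t)|\le2\sqrt P/\rho$, and the power constraint holds. Moreover, for every level $\lambda$,

$$\Big|\sum_{\lambda'<\lambda}Q^{\lambda'-\lambda}c_{a,\lambda'}(t)\Big|\le1. \tag{5}$$

The top $\lfloor\nu\phi(t)\rfloor$ levels are *relay levels*. The others are *fresh levels*, whose digits lie in

$$\mathcal C=\{c\in\rho\mathbb Z[\mathrm i]:|c|\le q/\rho\},\qquad \log|\mathcal C|=\big(1/\nu-o(1)\big)\log P .$$

There are $B+1$ blocks, each of $n_0$ periods, where $n_0$ is a multiple of $T^+T^-$. In each block, consider the $n_0$ slots at a given position of the period. Partition them uniformly at random in two ways: into *forward tuples* of $T^+$ slots, and into *backward tuples* of $T^-$ slots.

A *word* is the vector of digits sent by one antenna, at one fresh level, over one backward tuple. A *task* is one relay level of one forward tuple. Receiver $k$ *reads* a task at level $\lambda$ if $\lambda\ge\nu-\lfloor\nu\alpha_k(t)\rfloor$ on its tuple.

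In each block, Transmitter $k$ has

$$\frac{n_0\tau}{T^-}M_k\big\langle\nu-\lfloor\nu\phi\rfloor\big\rangle$$

words. The number of pairs (task read by Receiver $k$, antenna of Receiver $k$) is

$$\frac{n_0\tau}{T^+}N_k\big\langle\lfloor\nu(\alpha_k\wedge\phi)\rfloor\big\rangle .$$

Let $L_k$ be the smaller of these two numbers. By (1),

$$L_k\ge\frac{n_0\tau}{T^+}\big(\nu r_k(\phi)-N_k\big). \tag{6}$$

In each block $b\le B$, choose $L_k$ words of Transmitter $k$ to carry data. Assign each of them a distinct pair of Receiver $k$ in block $b+1$. All other words are zero, as are the relay digits of block 1.

### Retrospective quantization

Fix a task in block $b+1$. If receive antenna $r$ is assigned a word in this task, let $\mathcal T_r$, $a_r$ and $\lambda_r$ be the tuple, antenna and level of that word. Let $\mathcal T$ be the union of these tuples.

For $t\in\mathcal T$, define a matrix $E(t)$ as follows. Its entry $(r,a_r)$ equals $Q^{-\lambda_r}$ when $t\in\mathcal T_r$, and all its other entries are zero. This matrix is constant on each backward tuple. Put $G(t)=H(t)-E(t)$ and

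$$\xi_a[s]=\sum_{t\in\mathcal T}G(t)^{-s}x_a(t),\qquad s\in\mathcal V .$$

The transmitter that owns antenna $a$ can compute $\xi_a$ from its own past inputs and delayed CSIT. Since $G^{-(s-e_{ra})}=g_{ra}G^{-s}$, for $s\in\mathcal V^-$ we have

$$\sum_a\xi_a[s-e_{ra}]=\sum_{t\in\mathcal T}G(t)^{-s}\big(y_r(t)-z_r(t)\big)-Q^{-\lambda_r}\sum_{t\in\mathcal T_r}G(t)^{-s}x_{a_r}(t). \tag{7}$$

Round $\xi_a[s]$ to the nearest Gaussian integer, and reduce it modulo $q\mathbb Z[\mathrm i]$ to a representative $u_a[s]$ with $|u_a[s]|\le q$. Set $u_a[s]=0$ for $s\notin\mathcal V$.

### Aligned forwarding

On the forward tuple and level $\lambda$ of the task, antenna $a$ uses the digit

$$c_{a,\lambda}(t)=\rho\sum_{s\in\mathcal V}\hat H(t)^s u_a[s]. \tag{8}$$

If this violates (4), it uses zero instead. The rule is causal, because it involves only $\hat H(t)$ and the previous block.

If $\alpha_k(t)=0$, then $\hat H_k(t)=0$. In forming the monomials $\hat H(t)^s$, we replace these rows by shared i.i.d. $\mathcal{CN}(0,1)$ variables. Receiver $k$ reads no task in such a slot.

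### Forward decoding

Call a forward tuple *good* if the following hold on it:

- all noise entries, and all $\hat H(t)^s$ with $s\in\mathcal V^+$, have modulus less than $\kappa$;
- the entries of each $\tilde H_k(t)$ have modulus less than $\kappa P^{-\alpha_k(t)/2}$;
- the square matrix $[\hat H(t)^s]_{t,\,s\in\mathcal V^+}$ has an inverse of norm less than $\kappa$.

Call a backward tuple *good* if its noise entries have modulus less than $\kappa$ and the following hold for every matrix $E$ with entries in $\{0,1,Q^{-1},\dots,Q^{1-\nu}\}$:

- the matrices $H(t)-E$ have no zero entry, and $|(H(t)-E)^{-s}|<\kappa$ for $s\in\mathcal V$;
- the square matrix $[(H(t)-E)^{-s}]_{s\in\mathcal V^-,\,t}$ has an inverse of norm less than $\kappa$.

A tuple that is not good is *bad*. This classification does not depend on the messages.

**Lemma 1.** *On a good forward tuple, Receiver $k$ recovers exactly the sums*

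$$S_r[s]=\sum_a u_a[s-e_{ra}],\qquad s\in\mathcal V^+,$$

*for each of its antennas $r$ and each task that it reads.*

*Proof.* No digit in (8) is replaced by zero, since $\rho|\mathcal V|\kappa q\le Q/\rho$. Hence

$$\sum_a\hat h_{ra}(t)c_{a,\lambda}(t)=\rho\sum_{s\in\mathcal V^+}\hat H(t)^sS_r[s]. \tag{9}$$

Proceed downward from the top level. At level $\lambda$, the receiver already knows (9) for all higher levels, and it subtracts their contributions from $y_r(t)$. The prediction error contributes at most

$$2M_\Sigma\kappa P^{(1-\alpha_k(t))/2}\le2M_\Sigma\kappa Q^\lambda .$$

After division by $Q^\lambda$, what remains is therefore (9) plus $O^*$, by (5). Inverting the monomial matrix gives $\rho S_r[s]+O^*$. Since $S_r[s]\in\mathbb Z[\mathrm i]$ and $O^*=o(\rho)$, rounding recovers $S_r[s]$. ∎

**Lemma 2.** *Suppose that the forward tuple of a task and all the backward tuples in its set $\mathcal T$ are good. If the receiver knows the digits of $x_{a_r}$ above level $\lambda_r$ on $\mathcal T_r$, then it recovers the word assigned to its antenna $r$.*

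*Proof.* By Lemma 1 and (7), for $s\in\mathcal V^-$ the receiver can form

$$\sum_{t\in\mathcal T}G(t)^{-s}y_r(t)-S_r[s]\equiv Q^{-\lambda_r}\sum_{t\in\mathcal T_r}G(t)^{-s}x_{a_r}(t)+O^*\pmod{q\mathbb Z[\mathrm i]}.$$

It subtracts the known higher digits. By (5), this leaves the residue of

$$\sum_{t\in\mathcal T_r}G(t)^{-s}c_{a_r,\lambda_r}(t)+O^* .$$

This number has modulus at most $T^-\kappa q/\rho+O^*<q/2$, so its residue determines it. Inverting the monomial matrix gives $c_{a_r,\lambda_r}(t)+O^*$. Rounding to $\rho\mathbb Z[\mathrm i]$ recovers the word. ∎

**Lemma 3.** *There is a function $\delta(P)\to0$ such that, for each fixed large $P$, a block contains at most $\delta(P)n_0$ bad tuples with probability tending to one as $n_0\to\infty$.*

*Proof.* See Appendix A. ∎

### Achievability analysis

Receiver $k$ decodes the blocks in increasing order. Suppose that it has decoded blocks $1,\dots,b-1$ correctly. It then knows the inputs of Transmitter $k$ in those blocks, so it can compute that transmitter's relay digits in block $b$. It now applies Lemma 2 to the words of block $b$, from the highest fresh level downward.

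Each tuple takes part in a number of tasks that is bounded independently of $n_0$ and $P$. Each task serves at most $N_\Sigma$ words, and an incorrect word affects at most $\nu$ words below it. By Lemma 3, with probability tending to one, at most $\delta'L_k$ words are incorrect, where $\delta'=\delta'(P)\to0$. Here we use that $L_k$ is either zero or at least $n_0/T^+$.

Protect the $L_k$ words by an outer code over the alphabet $\mathcal C^{T^-}$ with minimum distance greater than $2\delta'L_k$. The greedy Gilbert–Varshamov construction gives at least $2^{-L_k}|\mathcal C|^{T^-L_k(1-2\delta')}$ codewords. Block $b$ is then decoded correctly, and the induction continues. A union bound over the blocks shows that the error probability vanishes as $n_0\to\infty$.

By (6), the resulting rates satisfy

$$\liminf_{P\to\infty}\frac{R_k(P)}{\log P}\ge\frac{B}{B+1}\,\frac{T^-}{T^+}\Big(r_k(\phi)-\frac{N_k}{\nu}\Big).$$

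Letting $B$, $p$ and $\nu$ grow proves Theorem 1(a). ∎

## VI. Converse

The converse rests on three tools:

- a comparison of each receiver with a *virtual receiver* whose channel is never known to the transmitters;
- a slot-by-slot measure of the *fresh information* sent by each transmitter;
- a *genie chain* with harmonic weights, adapted from [4], [10], which produces side information that changes little when one more user is added.

### A. Preliminaries

Fix a code whose length $n$ is a multiple of $\tau$, padding it if necessary. Put $d_k=R_k/\log P$. A term $o(1)$ vanishes when the error probability tends to zero with $n\to\infty$, and then $P\to\infty$. Such terms are uniform in $t$, and $K$ is fixed in these limits.

Let $A$ be a set of receivers. For side information $V$ such that $z_A(t)$ is independent of $(x(t),V,\mathcal S)$, define

$$\eta_t(A\mid V)=\frac{h(y_A(t)\mid V,\mathcal S)-h(z_A(t))}{\log P}=\frac{I(x(t);y_A(t)\mid V,\mathcal S)}{\log P}.$$

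This quantity lies in $[0,N_A+o(1)]$. It decreases when $V$ is enlarged, and it obeys the chain rule in $A$. In particular, it is submodular in $A$.

Let $U_A=(W_A,y_A^{t-1})$. For $k\notin A$, write $A+k=A\cup\{k\}$. Fano's inequality applied to $I(W_k;y_{A+k}^n\mid W_A,\mathcal S)$, followed by the chain rule, gives

$$d_k\le\big\langle\eta_t(A+k\mid U_A)-\eta_t(A+k\mid U_{A+k})\big\rangle+o(1). \tag{10}$$

In the first term we have dropped the conditioning on $y_k^{t-1}$.

*Virtual receivers.* Let $G$ be an $N\times M_\Sigma$ matrix and $z'$ an $N$-vector, both with i.i.d. $\mathcal{CN}(0,1)$ entries and independent of everything else. Define

$$\Gamma_t^N(V)=\frac{I(x(t);Gx(t)+z'\mid V,\mathcal S,G)}{\log P}.$$

This lies in $[0,N+o(1)]$ and also decreases when $V$ is enlarged.

**Lemma 4.** *Let $V$ consist of messages, outputs before time $t$, and time-$t$ outputs of receivers other than $k$. Then*

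$$\Gamma_t^{N_k}(V)-N_k\alpha_k(t)-o(1)\le\eta_t(k\mid V)\le\Gamma_t^{N_k}(V)+o(1).$$

*Proof.* See Appendix B. ∎

*Fresh information.* Let $\gamma(t)=1/\max\{1,\|H(t)\|\}$. Given $\mathcal S$, we may realize the noise as $z=\gamma H\zeta+z''$, where $\zeta\sim\mathcal{CN}(0,I)$ and $z''\sim\mathcal{CN}(0,I-\gamma^2HH^{\mathsf H})$. These variables are independent of each other, across time, and of the messages. Put

$$v_i(t)=x_i(t)+\gamma(t)\zeta_i(t).$$

Then $y=Hv+z''$, and the pairs $(W_i,v_i^n)$ are independent across $i$ given $\mathcal S$. Define

$$\psi_i(t)=\frac{I(x_i(t);v_i(t)\mid v_i^{t-1},\mathcal S)}{M_i\log P}\in[0,1+o(1)],\qquad \Omega=(v^{t-1},y^{t-1}).$$

**Lemma 5.** *For every user $i$,*

$$d_i\le M_i\langle\psi_i\rangle+o(1). \tag{11}$$

*If the sets of users $I,J,C$ satisfy $I\cap C=\emptyset$ and $M_I\le N_J$, then*

$$\eta_t(J\mid W_C,\Omega)\ge\sum_{i\in I}M_i\psi_i(t)-o(1). \tag{12}$$

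*Proof.* By data processing and conditional independence,

$$I(W_i;y_i^n\mid\mathcal S)\le I(W_i;v^n\mid\mathcal S)=I(W_i;v_i^n\mid\mathcal S)=\sum_tM_i\psi_i(t)\log P .$$

Fano's inequality gives (11).

For (12), condition further on all messages outside $I$. Then $y_J(t)$ is equivalent to $\tilde y=Fx_I+z_J$, where $F=H_{JI}(t)$ has full column rank almost surely. For a fixed channel and any law of $x_I$,

$$I(x_I;v_I)\le I(x_I;\tilde y)+\log\det\big(I+\gamma^{-2}(F^{\mathsf H}F)^{-1}\big). \tag{13}$$

Indeed, both mutual informations are unchanged if the two noises are made independent. We then use

$$I(x_I;v_I\mid\tilde y)\le h(v_I-F^+\tilde y)-h(\gamma\zeta_I),$$

where $F^+$ is the pseudo-inverse.

The entries of $H(t)$ are i.i.d. $\mathcal{CN}(0,1)$, so the last term of (13) has a finite mean that does not depend on $P$. Under our conditioning, the inputs $x_i(t)$, $i\in I$, are independent, and each has the same law as it has given $(v_i^{t-1},\mathcal S)$. The left side of (13) therefore averages to $\sum_{i\in I}M_i\psi_i(t)\log P$. ∎

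### B. Proof of Theorem 1(b)

Fix integers $1\le m_0<m$ and $j\ge1$ such that $\ell=(\mu+1)j+m\le K$. Let $\Lambda=\sum_{s=m_0}^{m-1}1/s$.

*1) A bound for one user.* Let $V_A=(W_A,y_A^t)$. For $k\notin A$, define

$$\beta_k(t)=\eta_t(A\mid U_A)-\eta_t(A\mid U_{A+k}),$$

$$\beta_k'(t)=\Gamma_t^{N_k}(V_A)-\Gamma_t^{N_k}(V_{A+k}),$$

$$\iota_k(t)=\eta_t\big(k\mid y_A(t),U_{A+k}\big).$$

All three are nonnegative. The first two measure the effect of adding user $k$ to the side information. The third is the new interference at Receiver $k$.

By the chain rule, the expression averaged in (10) equals $\beta_k(t)+\eta_t(k\mid V_A)-\iota_k(t)$. Lemma 4 and monotonicity give

$$\eta_t(k\mid V_A)\le\Gamma_t^{N_k}(V_A)+o(1),\qquad \iota_k(t)\ge\Gamma_t^{N_k}(V_{A+k})-N_k\alpha_k(t)-o(1).$$

We also have $\eta_t(k\mid V_A)\le N_k+o(1)$. Hence

$$d_k\le\big\langle\min\{N_k\alpha_k,\ N_k-\iota_k\}\big\rangle+\langle\beta_k+\beta_k'\rangle+o(1). \tag{14}$$

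*2) Choice of $A$.* Order the users uniformly at random, and let $A_s$ be the first $s$ users. Let $b_s$ and $b_s'$ be the means of $\langle\beta_k\rangle$ and $\langle\beta_k'\rangle$ when $A=A_s$ and $k$ is the next user. For $s\le s'$, put

$$f(s,s')=\frac1s\,\mathbb E\big\langle\eta_t(A_s\mid U_{A_{s'}})\big\rangle .$$

Given $A_{s+1}$, the set $A_s$ is a uniform $s$-element subset of it. Han's inequality [19], which follows from submodularity, gives $f(s+1,s+1)\le f(s,s+1)$. Therefore

$$\frac{b_s}{s}=f(s,s)-f(s,s+1)\le f(s,s)-f(s+1,s+1).$$

Summing over $s$ yields

$$\sum_{s=m_0}^{m-1}\frac{b_s}{s}\le f(m_0,m_0)\le\frac{N_\Sigma}{K}+o(1).$$

Next, $\beta_k'(t)\le\sum_{N=1}^\mu[\Gamma_t^N(V_A)-\Gamma_t^N(V_{A+k})]$. This bound telescopes along the ordering, so $\sum_sb_s'\le\mu^2+o(1)$.

Averaging over $s$ with weights $1/(s\Lambda)$ now shows that some set $A$ with $|A|<m$ satisfies

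$$\sum_{k\notin A}\langle\beta_k+\beta_k'\rangle\le\frac{N_\Sigma+K\mu^2/m_0}{\Lambda}+o(1). \tag{15}$$

Fix this set $A$.

*3) A common level.* Let $\psi(t)$ be the $\ell$-th largest of $\psi_1(t),\dots,\psi_K(t)$, truncated at 1. Then

$$\sum_iM_i\big(\psi_i(t)-\psi(t)\big)^+\le\mu\ell+o(1). \tag{16}$$

We show that this level also bounds the new interference at almost all receivers from below.

Take any set $J$ of $j$ users outside $A$. At least $\mu j$ users outside $A\cup J$ have $\psi_i(t)\ge\psi(t)$. Choose among them greedily to obtain a set $I$ with $N_J-\mu<M_I\le N_J$. Monotonicity, subadditivity and (12) give

$$\begin{aligned}
\sum_{k\in J}\iota_k(t)&\ge\eta_t\big(J\mid y_A(t),W_{A\cup J},\Omega\big)\\
&\ge\eta_t(J\mid W_{A\cup J},\Omega)-N_A-o(1)\\
&\ge N_J\psi(t)-\mu m-o(1).
\end{aligned}$$

Now split the users $k\notin A$ with $\iota_k(t)<N_k\psi(t)$ into groups of size $j$ and a remainder of fewer than $j$ users. Each full group has total deficit at most $\mu m+o(1)$. Each remaining user has deficit at most $\mu$. Thus

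$$\sum_{k\notin A}\big(N_k\psi(t)-\iota_k(t)\big)^+\le\frac{\mu mK}{j}+\mu j+o(1). \tag{17}$$

*4) Combining the bounds.* Let $\phi(u)$ be the average of $1-\psi(t)$ over the slots $t\equiv u\pmod\tau$. Then $\langle1-\phi\rangle=\langle\psi\rangle$. By concavity, $\langle\alpha_k\wedge(1-\psi)\rangle\le\langle\alpha_k\wedge\phi\rangle$. We also have

$$\min\{N_k\alpha_k,N_k-\iota_k\}\le N_k\big(\alpha_k\wedge(1-\psi)\big)+(N_k\psi-\iota_k)^+ .$$

For $k\notin A$, inequalities (14), (15) and (17) now bound the total excess of $d_k$ over the first term of (1). The users in $A$ add at most $\mu m+o(1)$. Inequalities (11) and (16) bound the total excess over the second term of (1). Together they give

$$\sum_k\big(d_k-r_k(\phi)\big)^+\le\frac{N_\Sigma+K\mu^2/m_0}{\Lambda}+\mu\Big(\frac{mK}{j}+j+m+\ell\Big)+o(1). \tag{18}$$

The function $\phi$ depends on the code, but it lies in the compact set $[0,1]^\tau$. Passing to a convergent subsequence proves (18), without the $o(1)$, for every $d\in\mathcal D$.

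For large $K$, choose

$$m_0=\lceil\ln K\rceil,\qquad m=\lceil K/\ln^4K\rceil,\qquad j=\lceil K/\ln^2K\rceil .$$

Then $\Lambda/\ln K\to1$, and all terms other than $N_\Sigma/\Lambda$ are $O(\mu^2K/\ln^2K)$. Since $N_\Sigma\ge K$, this proves (2). The finitely many smaller values of $K$ are covered by $\sum_kd_k\le N_\Sigma$ and the choice of $\epsilon_K$. ∎

### C. Proof of the Converse of Theorem 2

Let $d^*=MN/(M+N)$. In this subsection, put $m=2M/\gcd(M,N)$ and $m'=2N/\gcd(M,N)$. Then $m\ge2$, $mN=m'M$ and $K>m+m'$. Let $\theta_k(t)=\eta_t(k\mid U_k)$. Inequality (10) with $A=\emptyset$ gives

$$\langle\theta_k\rangle\le N-d_k+o(1). \tag{19}$$

Take disjoint sets $J$ and $I$ of sizes $m$ and $m'$. By monotonicity and (12),

$$\sum_{k\in J}\theta_k(t)\ge\eta_t(J\mid U_J)\ge M\sum_{i\in I}\psi_i(t)-o(1). \tag{20}$$

Averaging over time and using (11) and (19), we find that every $d\in\mathcal D$ satisfies $\sum_{k\in I\cup J}d_k\le mN$. Averaging over $I$ and $J$ gives $d_\Sigma\le Kd^*$, which is the bound of [3].

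Suppose that equality holds. Then every one of these subset inequalities is tight. Since $K>m+m'$, all coordinates equal $d^*$. We may therefore work with codes satisfying $d_k\ge d^*-o(1)$ for all $k$.

Write $f\simeq g$ when $\langle|f-g|\rangle=o(1)$. The left side of (20) has time average at most $m(N-d^*)+o(1)$. The right side has time average at least $m'd^*-o(1)$. Since $m(N-d^*)=m'd^*$, we obtain

$$\sum_{k\in J}\theta_k\simeq\eta_t(J\mid U_J)\simeq M\sum_{i\in I}\psi_i .$$

Keep $I$ fixed, and exchange one member of $J$ with a user outside $I\cup J$. This shows that all the $\theta_k$ agree in the sense of $\simeq$. With $\theta=\theta_1$, we have

$$\theta_k\simeq\theta,\qquad \eta_t(J\mid U_J)\simeq m\theta,\qquad \langle\theta\rangle=N-d^*+o(1). \tag{21}$$

Fix $k\ne l$, and choose $J$ containing both. Subadditivity and (21) give

$$\big\langle\eta_t(\{k,l\}\mid U_{\{k,l\}})\big\rangle\ge\Big\langle\eta_t(J\mid U_J)-\sum_{i\in J\setminus\{k,l\}}\theta_i\Big\rangle=2\langle\theta\rangle+o(1).$$

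Now apply (10) to user $l$ with $A=\{k\}$:

$$d^*\le\langle\theta\rangle+\langle\eta_t(l\mid U_k)\rangle-2\langle\theta\rangle+o(1).$$

By (21), $\langle\eta_t(l\mid U_k)\rangle\ge N-o(1)$. This quantity never exceeds $N+o(1)$ in any slot, so $\eta_t(l\mid U_k)\simeq N$.

Two applications of Lemma 4 give

$$\theta_k(t)\ge\Gamma_t^N(U_k)-N\alpha_k(t)-o(1)\ge\eta_t(l\mid U_k)-N\alpha_k(t)-o(1).$$

Thus, for each $k$, we have $\theta(t)\ge N(1-\alpha_k(t))$ up to an error of vanishing mean absolute value. There are finitely many users, so we may maximize over $k$ before averaging over time. With (21), this yields

$$N-d^*\ge N\Big(1-\big\langle\min_k\alpha_k\big\rangle\Big),$$

which is (3). ∎

## VII. Conclusion

In a large MIMO interference network with delayed and imperfect current CSIT, a single function of time describes the DoF region to first order. It divides the signal levels between new data and the resolution of old interference. Almost all transmitters must share this division, so the relative timing of the feedback matters along with its average quality.

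The characterization is exact at finite $K$ for the full-DoF question of Theorem 2. Elsewhere it holds up to the gap in (2), and we have not determined the exact finite-$K$ region. We have also assumed perfect delayed CSIT and global channel knowledge at the receivers. Imperfect delayed CSIT, the other question raised in [1], is not treated here.

## Appendix

### A. Proof of Lemma 3

First suppose that the slots of a tuple are independent, each with its true marginal law. Distinct Laurent monomials are linearly independent functions. The determinant of each monomial matrix is therefore a nonzero Laurent polynomial, and it is nonzero almost surely under a Gaussian law.

For a forward tuple, the entries used in the monomials converge in law to i.i.d. $\mathcal{CN}(0,1)$ variables as $P\to\infty$. The noises and normalized errors have laws that do not depend on $P$. Since $\kappa\to\infty$, the probability of a bad tuple tends to zero.

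For a backward tuple, the same conclusion holds for $E=0$, because the law of $H(t)$ does not depend on $P$. Any other $E$ shifts this Gaussian law by a bounded mean. By the Cauchy–Schwarz inequality, the shifted probability of an event is at most a constant times the square root of its unshifted probability. The number of matrices $E$ does not depend on $P$. Thus, for independent slots, either kind of tuple is bad with probability at most some $\delta_0(P)\to0$.

Now fix $P$, a position in the period, and $T\in\{T^-,T^+\}$. Adjoining i.i.d. noises and shared variables to the channel process preserves ergodicity. Hence the empirical law $\pi_{n_0}$ of the $n_0$ slots converges weakly to the marginal law, almost surely. The bad set $\mathcal B$ is closed, because goodness is defined by strict inequalities. The portmanteau theorem gives

$$\limsup_{n_0\to\infty}\pi_{n_0}^{\otimes T}(\mathcal B)\le\delta_0(P).$$

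Given the slots, any two tuples of the random partition are within total variation distance $O(1/n_0)$ of independent samples from $\pi_{n_0}^{\otimes T}$. The fraction of bad tuples therefore has conditional mean $\pi_{n_0}^{\otimes T}(\mathcal B)+O(1/n_0)$ and conditional variance $O(1/n_0)$. Chebyshev's inequality proves the lemma for the first block, with $\delta(P)=2\tau(\delta_0(P)+1/\log P)$. Stationarity gives the same conclusion for the other blocks. ∎

### B. Proof of Lemma 4

The next lemma is a continuous version of the aligned-images bound of Davoodi and Jafar [20]. It uses an energy of the kind introduced for projection theorems by Kaufman [21]. The input law is arbitrary.

**Lemma 6.** *Let $x$ be a complex random vector with finite second moment, and let $x'$ be an independent copy. Define*

$$\mathcal E_N(x)=-\mathbb E_x\log\mathbb E_{x'}\big(1+\|x-x'\|^2\big)^{-N}.$$

*Let $F$ be a fixed matrix with $N$ rows. Let $G$ and $z$ have i.i.d. $\mathcal{CN}(0,1)$ entries, independent of each other and of $x$. There is a constant $c$, depending only on $N$, such that for all $\varepsilon,\sigma\in(0,1]$,*

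$$I(x;Fx+z)\le(1+\varepsilon)\mathcal E_N(x)+\log\frac1\varepsilon+c\big(1+\log(1+\|F\|^2)\big), \tag{22}$$

$$I\big(x;(F+\sigma G)x+z\mid G\big)\ge\mathcal E_N(x)-N\log\frac1{\sigma^2}-c. \tag{23}$$

*Proof.* For (22), let $w(u)=(1+\|u\|^2)^{-N-\varepsilon}$ on $\mathbb C^N$. Its integral is

$$C=\frac{\pi^N}{\varepsilon(1+\varepsilon)\cdots(N-1+\varepsilon)}\le\frac{\pi^N}{\varepsilon}.$$

Put $y=Fx+z$. Since $\mathbb E_{x'}w(\,\cdot-Fx')/C$ is a probability density,

$$h(y)\le\log C-\mathbb E\log\mathbb E_{x'}w\big(z+F(x-x')\big).$$

We use the bound

$$1+\|z+F(x-x')\|^2\le2(1+\|z\|^2)(1+\|F\|^2)(1+\|x-x'\|^2),$$

together with Jensen's inequality in the form

$$\mathbb E_{x'}(1+\|x-x'\|^2)^{-N-\varepsilon}\ge\Big(\mathbb E_{x'}(1+\|x-x'\|^2)^{-N}\Big)^{1+\varepsilon/N}.$$

Subtracting $h(z)$ gives (22), because $\mathcal E_N(x)\ge0$.

For (23), the Gaussian likelihood and Jensen's inequality give

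$$\begin{aligned}
I\big(x;(F+\sigma G)x+z\mid G\big)&=-N\log e-\mathbb E\log\mathbb E_{x'}e^{-\|z+(F+\sigma G)(x-x')\|^2}\\
&\ge-N\log e-\mathbb E_x\log\mathbb E_{x'}\mathbb E_{G,z}e^{-\|z+(F+\sigma G)(x-x')\|^2}.
\end{aligned}$$

Given $x$ and $x'$, the vector in the exponent is Gaussian with covariance $\omega I$, where

$$\omega=1+\sigma^2\|x-x'\|^2\ge\sigma^2(1+\|x-x'\|^2).$$

Its density is at most $(\pi\omega)^{-N}$, so the innermost expectation is at most $\omega^{-N}$. This proves (23). ∎

We now prove Lemma 4. Let

$$\mathcal S'=\big(H^{t-1},\hat H^t,\{\tilde H_l(t)\}_{l\ne k}\big).$$

The pair $(x(t),V)$ is a function of $\mathcal S'$, the messages and the noises. The messages and noises are independent of $\mathcal S$. The conditional law of $x(t)$ given $(V,\mathcal S)$ is therefore its conditional law given $(V,\mathcal S')$. By Assumption 1, $\tilde H_k(t)$ is independent of $(x(t),V,\mathcal S')$.

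Let $\bar{\mathcal E}$ be the mean of $\mathcal E_{N_k}$ evaluated at this conditional law. Jensen's inequality and the power constraint give $\bar{\mathcal E}\le N_k\log(1+2KP)$. Take $\varepsilon=1/\log P$.

Apply (22) with $F=H_k(t)$, and apply (23) with $F=\hat H_k(t)$ and $\sigma^2=P^{-\alpha_k(t)}$. After averaging,

$$\bar{\mathcal E}-N_k\alpha_k(t)\log P-O(1)\le\eta_t(k\mid V)\log P\le\bar{\mathcal E}+O(\log\log P).$$

For the virtual receiver, apply (22) with $F$ equal to its channel matrix, and apply (23) with $F=0$ and $\sigma=1$. This gives

$$\Gamma_t^{N_k}(V)\log P=\bar{\mathcal E}+O(\log\log P).$$

The constants do not depend on $t$, on $V$ or on the code. Dividing by $\log P$ proves the lemma. ∎
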